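\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\cals}{\mathcal{S}}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\mvol}{\widehat{\operatorname{vol}}_{\mathrm{mix}}}

\begin{document}

\title[Mobility and volumes of cycle classes]{Flag varieties, mobility and volumes of cycle classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


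\begin{abstract}
Lehmann asked whether the mobility of a numerical cycle class always equals
its intersection theoretic volume, that is, whether Fujita approximation
extends from divisors to cycles. We show that the answer is negative.
On the variety of point--hyperplane flags in $\PP^m$, $m\geq 7$, we compute the
volume of every product of two ample classes, and we find that it is smaller than
the mobility whenever the two classes are not proportional. For all $n\geq 10$ and
$3\leq k\leq n-2$ we also construct a smooth $n$-fold on which the ratio of the
two invariants is unbounded on classes of $k$-cycles.
\end{abstract}

\maketitle

\section{Introduction}

The volume of a divisor can be obtained by counting the general points through
which its multiples pass. By Fujita's approximation theorem
\cite[Theorem 11.4.4]{Laz}, it can also be obtained from intersection numbers of
nef divisors on birational models. Both recipes make sense for cycles of any
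dimension, and Lehmann asked in \cite{Leh} whether they still give the same number.
Here we show that they do not. The discrepancy occurs on homogeneous varieties,
it occurs arbitrarily close to squares of ample classes, and it is not bounded
by any constant factor (see Theorems \ref{thm:flag} and \ref{thm:all}).

We work over $\CC$. Varieties are integral and projective, and divisor classes are
numerical classes of $\RR$-Cartier divisors. Let $X$ be a variety of dimension $n$,
let $0<k<n$ and put $c=n-k$. For $\alpha,\beta\in N_k(X)$ we write
$\beta\preceq\alpha$ if $\alpha-\beta$ is pseudoeffective. If $\alpha$ is integral,
let $\mc(\alpha)$ be the largest $b$ such that $b$ general points of $X$ lie on an
effective cycle of class $\alpha$. Following a suggestion of Debarre, Ein,
Lazarsfeld and Voisin \cite{DELV}, Lehmann defined the \emph{mobility}
$$\mob(\alpha):=\limsup_{l\to\infty}\frac{\mc(l\alpha)}{l^{n/c}/n!}.$$
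It extends to a continuous function on $N_k(X)$, homogeneous of degree $n/c$ and
positive exactly on big classes \cite[Theorem 1.2]{Leh}. The
\emph{intersection theoretic volume} is
\begin{equation}\label{eq:hvol}
\hvol(\alpha):=\sup\left\{A^n:\ \phi_*(A^c)\preceq\alpha\right\},
\end{equation}
where $\phi:W\to X$ runs over birational morphisms and $A$ over big and nef
classes on $W$. The main question of \cite{Leh} (Question 1.10 in the arXiv
version) is whether
\begin{equation}\label{eq:question}
\mob(\alpha)=\hvol(\alpha)
\end{equation}
for every pseudoeffective class $\alpha$.

Equality holds for divisors, and $\hvol\leq\mob$ holds in general \cite{Leh}.
For curves on smooth varieties Lehmann and Xiao \cite{LX19}, continuing work of
Xiao \cite{Xiao}, proved that $\mob\leq n!\,\hvol$ and reduced
\eqref{eq:question} to powers of ample classes. For cycles of intermediate
dimension the question has remained open, although Lehmann cautioned that
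\eqref{eq:hvol} might have to be enlarged in that range.

Mobility is very difficult to compute, but we need only a lower bound for it, and
a count of conditions provides one. The work lies in bounding $A^n$ from above on
all birational models at once. On the flag variety
$F_m\subset\PP^m\times(\PP^m)^\vee$, with hyperplane classes $x,y$ and with
$m\geq7$, the outcome is
$$\frac{\mob(px^2+qxy+ry^2)}{\hvol(px^2+qxy+ry^2)}\ \geq\
\sqrt{\frac{p+q+r}{p+2\sqrt{pr}+r}}
\qquad\text{for } p,r>0,\ q\geq 2\sqrt{pr}.$$
We also consider two natural enlargements of \eqref{eq:hvol}. One allows $\phi$ to
be generically finite, and the other allows a product of $c$ different nef classes.
Neither restores \eqref{eq:question}, even up to a constant; see
Remark \ref{rem:covers} and Theorem \ref{thm:all}.

Section \ref{sec:flag} contains the computation on flag varieties.
Section \ref{sec:all} treats cycles of other dimensions and codimensions.
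In Section \ref{sec:examples} we give numerical examples and state what is left
open. The known inequalities on which the proofs rest are collected in the
appendix. Chief among them is the reverse Khovanskii--Teissier inequality of
Lehmann--Xiao \cite{LX17} and Jiang--Li \cite{JL}.

\section{Codimension two classes on flag varieties}\label{sec:flag}

We start with the lower bound for the mobility. When $\phi$ is birational and the
$A_i$ are equal, it is due to Lehmann \cite{Leh}. When $W=X$, it follows from an
inequality announced by W.-C.~Chen \cite{Chen}. We give the short proof in the
generality we need.

\begin{proposition}\label{prop:mob}
Let $\phi:W\to X$ be a surjective morphism of $n$-dimensional varieties, and let
$A_1,\dots,A_c$ be big and nef classes on $W$, where $0<c<n$. Then
$$\mob\big(\phi_*(A_1\cdots A_c)\big)\geq\prod_{i=1}^c(A_i^n)^{1/c}.$$
\end{proposition}

\begin{proof}
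Multiplying the $A_i$ by positive numbers with product $1$, we can make the
numbers $A_i^n$ equal. So it is enough to prove the lower bound $\min_iA_i^n$.
For this we may assume, by continuity and homogeneity, that the $A_i$ are very
ample divisors.

Let $l\gg0$ and let $\Sigma\subset W$ consist of $b_l=\min_ih^0(W,(l-1)A_i)$
general points. These impose independent conditions on each $|(l-1)A_i|$.
Together with Serre vanishing this gives
$H^j(W,\cali_\Sigma((l-j)A_i))=0$ for all $j\geq1$. Hence
$\cali_\Sigma(lA_i)$ is globally generated \cite[Theorem 1.8.5]{Laz}.
General divisors $D_i\in|lA_i|$ through $\Sigma$ therefore meet properly, in an
effective cycle whose support contains $\Sigma$. The map $\phi$ is finite near
$\Sigma$, so the push-forward of this cycle contains the $b_l$ general points
$\phi(\Sigma)$. Its class is $l^c\phi_*(A_1\cdots A_c)$, and
$b_l\sim l^n\min_iA_i^n/n!$.
\end{proof}

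Let $F_m\subset\PP^m\times(\PP^m)^\vee$ be the variety of pairs consisting of a
point and a hyperplane through it. It is homogeneous of dimension $n=2m-1$.
As it is a projective bundle over $\PP^m$, its Chow ring is generated by the two
hyperplane classes $x,y$, and the intersection pairing is perfect. We have
$x^{m+1}=y^{m+1}=0$ and $x^my^{m-1}=x^{m-1}y^m=1$. It follows that
\begin{equation}\label{eq:ring}
(ax+by)^n=\binom nm(ab)^{m-1}(a+b),\qquad
x^{m-1}y^{m-1}=x^{m-2}y^m+x^my^{m-2}.
\end{equation}
For $i+j\leq m-1$, choose linear subspaces $\Lambda\subseteq\Lambda'$ of $\PP^m$ of
dimensions $i$ and $m-1-j$. The points of $\Lambda$ and the hyperplanes containing
$\Lambda'$ form a subvariety
$$S_{i,j}\cong\PP^i\times\PP^j\subset F_m.$$
For fixed $i+j$, the classes $[S_{i,j}]$ are the basis dual to the monomials
$x^iy^j$. In particular $[S_{i,0}]=x^{m-1-i}y^m$ and $[S_{0,j}]=x^my^{m-1-j}$.

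\begin{theorem}\label{thm:flag}
Let $m\geq7$ and $n=2m-1$. Consider on $F_m$ the class
$\alpha=px^2+qxy+ry^2$, where $p,r>0$ and $q\geq2\sqrt{pr}$. Then
\begin{align}
\hvol(\alpha)&=\binom nm(pr)^{(m-1)/2}\sqrt{p+2\sqrt{pr}+r},\label{eq:volflag}\\
\mob(\alpha)&\geq\binom nm(pr)^{(m-1)/2}\sqrt{p+q+r}.\label{eq:mobflag}
\end{align}
In particular, $\mob(L_1L_2)>\hvol(L_1L_2)$ for any two ample classes $L_1,L_2$
on $F_m$ which are not proportional.
\end{theorem}

We derive the theorem from Lemmas \ref{lem:far} and \ref{lem:near}, for which we
fix the following notation. Let $m\geq4$, let $\phi:W\to F_m$ be surjective and
generically finite of degree $D$, and let $A$ be big and nef on $W$. Here and
later we use the same symbol for a class and its pull-backs.
For $0\leq i\leq m-1$ put
$$d_i=\frac{A^ix^{m-1-i}y^m}{D},\qquad d_i'=\frac{A^ix^my^{m-1-i}}{D}.$$
By Lemma \ref{lem:ineq}, both sequences are positive and log concave, and
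$d_0=d_0'=1$. Set
$$a=\sqrt{d_2},\qquad b=\sqrt{d_2'},\qquad u=d_1/a,\qquad v=d_1'/b,\qquad
w=\max(u,v).$$
Log concavity gives $d_1^2\geq d_2$ and $d_i\leq d_1(d_2/d_1)^{i-1}$, and likewise
for the $d_i'$. Thus $u,v\geq1$ and
\begin{equation}\label{eq:di}
d_i\leq a^iu^{2-i},\qquad d_i'\leq b^iv^{2-i}\qquad(1\leq i\leq m-1).
\end{equation}
We compare $A$ with the ample class $M=ax+by$. The number $M^n$ is always computed
on $F_m$. The first lemma is effective when $w$ is large and the second when $w$
is small.

\begin{lemma}\label{lem:far}
We have $A^n\leq D\,m\,w^{4-m}M^n$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:ineq}(c) twice, first with $\beta=y^m$, $\gamma=x^{m-1}$ and
no factor $\Theta$, and then with $\beta=x$, $\gamma=y^{m-1}$, $\Theta=x^{m-1}$.
This gives
\begin{align*}
D\cdot A^n&\leq\binom nm(A^{m-1}y^m)(A^mx^{m-1}),\\
D\cdot A^mx^{m-1}&\leq m\,(A^{m-1}x^m)(Ax^{m-1}y^{m-1}).
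\end{align*}
By \eqref{eq:ring} the last factor equals $D(d_1+d_1')$. Using \eqref{eq:di} we
obtain
\[
\begin{split}
A^n&\leq Dm\binom nm d_{m-1}d_{m-1}'(d_1+d_1')\\
&\leq Dm\binom nm(ab)^{m-1}(uv)^{3-m}(au+bv).
\end{split}
\]
It remains to note that $uv\geq w$ and $au+bv\leq w(a+b)$.
\end{proof}

\begin{lemma}\label{lem:near}
If $D=1$, $m\geq7$ and $w\leq2$, then $A^n\leq M^n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ineq}(b) we have
$(A^n)^{5/n}(M^n)^{1-5/n}\leq A^5M^{n-5}$. So it suffices to prove that
$A^5M^{n-5}\leq M^n$. On $F_m$ we have
\begin{equation}\label{eq:expand}
M^{n-5}=\sum_{i+j=5}(x^iy^jM^{n-5})\,[S_{i,j}].
\end{equation}
By Lemma \ref{lem:kleiman}, $\phi^*[S_{i,j}]$ is the class of a five dimensional
subvariety of $W$. On it $x^iy^j=1$. Also $A^iy^j=d_i$ and $A^jx^i=d_j'$ there,
because $y^j[S_{i,j}]=[S_{i,0}]$ and $x^i[S_{i,j}]=[S_{0,j}]$.
Lemma \ref{lem:ineq}(c), applied on this subvariety with $\beta=x^i$ and
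$\gamma=y^j$, gives
\begin{equation}\label{eq:Sij}
A^5\cdot\phi^*[S_{i,j}]\leq\binom5id_id_j'.
\end{equation}

Put $P_i=\binom5ia^ib^{5-i}(x^iy^{5-i}M^{n-5})$, so that $P_0+\dots+P_5=M^n$.
Explicitly,
$$P_i=\binom5i(ab)^{m-1}
\left(a\binom{2m-6}{m-i}+b\binom{2m-6}{m-1-i}\right).$$
The numbers $\binom{2m-6}{l}$ are symmetric about $l=m-3$ and decrease away from
it. Hence $P_3\geq2P_1$ and $P_2\geq2P_4$. Now \eqref{eq:di}, \eqref{eq:expand}
and \eqref{eq:Sij} yield
$$A^5M^{n-5}\leq\frac{P_0}{v^3}+\frac{P_1u}{v^2}+\frac{P_2}{v}+\frac{P_3}{u}
+\frac{P_4v}{u^2}+\frac{P_5}{u^3}.$$
Since $1\leq u,v\leq2$, it follows that
\[
A^5M^{n-5}-M^n\leq(u-1)\Big(P_1-\frac{P_3}u\Big)
+(v-1)\Big(P_4-\frac{P_2}v\Big)\leq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
Let $M_0=\sqrt p\,x+\sqrt r\,y$. By \eqref{eq:ring} the right side of
\eqref{eq:volflag} is $M_0^n$. The class $\alpha-M_0^2=(q-2\sqrt{pr})xy$ is
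pseudoeffective, so $\hvol(\alpha)\geq M_0^n$.

Conversely, let $\phi$ be birational and suppose $\phi_*(A^2)\preceq\alpha$.
Intersecting with $x^{m-3}y^m$ and with $x^my^{m-3}$ gives $a^2\leq p$ and
$b^2\leq r$. Hence $M^n\leq M_0^n$. If $w\leq2$, then $A^n\leq M^n$ by
Lemma \ref{lem:near}. If $w\geq2$, the same holds by Lemma \ref{lem:far}, since
$m\,2^{4-m}<1$ for $m\geq7$. This proves \eqref{eq:volflag}.

The assumptions on $p,q,r$ say exactly that $\alpha=L_1L_2$ for some classes
$L_i=a_ix+b_iy$ with $a_i,b_i>0$. These classes are proportional if and only if
$q=2\sqrt{pr}$. Since $(a_1+b_1)(a_2+b_2)=p+q+r$, we have
$$L_1^n\cdot L_2^n=\binom nm^2(pr)^{m-1}(p+q+r),$$
and \eqref{eq:mobflag} follows from Proposition \ref{prop:mob}.
\end{proof}

\begin{remark}\label{rem:covers}
Admitting generically finite morphisms in \eqref{eq:hvol} does not close the gap.
Let $m\geq4$ and let $\alpha$ be as above. If $\phi$ has degree $D$ and
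$\phi_*(A^2)\preceq\alpha$, then $a^2\leq p/D$ and $b^2\leq r/D$. So
Lemma \ref{lem:far} gives
$$A^n\leq mD^{1-n/2}M_0^n\leq mM_0^n.$$
This bound does not depend on $q$. On the other hand, the proof of
\eqref{eq:mobflag} is valid for these $m$, and its right side tends to infinity
with $q$.
\end{remark}

\section{Lehmann's question for \texorpdfstring{$3\leq k\leq n-2$}{3<=k<=n-2}}
\label{sec:all}

The classes in Theorem \ref{thm:flag} are products of distinct ample classes.
This suggests replacing $\hvol$ by
$$\mvol(\alpha):=\sup\Big\{\prod_{i=1}^c(A_i^n)^{1/c}:\
\phi_*(A_1\cdots A_c)\preceq\alpha\Big\},$$
where $\phi:W\to X$ is birational and the $A_i$ are big and nef on $W$.
By Proposition \ref{prop:mob} we have $\hvol\leq\mvol\leq\mob$. The classes
constructed in this section separate $\mob$ from $\mvol$ as well.

Fix a symplectic form $\omega$ on $\CC^4$. It identifies $F_3$ with
$$\{(z,z')\in\PP^3\times\PP^3:\ \omega(z,z')=0\}.$$
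The involution $\iota(z,z')=(z',z)$ exchanges $x$ and $y$. Let $G$ be the quadric
threefold parametrizing isotropic lines in $\PP^3$, and let $\cals$ be its
tautological bundle of rank two. The variety
$\widetilde F=\PP(\cals)\times_G\PP(\cals)$ of isotropic lines with two ordered
points maps birationally onto $F_3$. The involution lifts to it, with quotient
$\PP(\Sym^2\cals)$. For $n\geq5$ put $e=n-5$ and
$$Y=F_3\times\PP^e,\qquad \widetilde Y=\widetilde F\times\PP^e,\qquad
X_n=\PP(\Sym^2\cals)\times\PP^e.$$
These are smooth $n$-folds, and $Y$ is homogeneous. Let
$\pi:\widetilde Y\to X_n$ be the double cover and let $h$ be the hyperplane class
of $\PP^e$. For integers $t\geq1$ we set
$$L_t=t^2x+y+th,\qquad \alpha_t=\pi_*(L_t^c)\in N_k(X_n).$$

\begin{theorem}\label{thm:all}
Let $k\geq3$, $c\geq2$ and $n=k+c$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $k=3$ and $c=2$;
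\item[(b)] $k\geq5$ and $3c\leq2k$;
\item[(c)] $c\geq5$ and $3c\geq2k$.
\end{itemize}
Put $\varepsilon=\min\{1,2k/(3c)\}$. Then there is a constant $C$, depending only
on $n$, such that for all $t\geq1$
$$\mob(\alpha_t)\geq t^{n+1}\qquad\text{and}\qquad
\hvol(\alpha_t)\leq\mvol(\alpha_t)\leq C\,t^{n+1-\varepsilon}.$$
\end{theorem}

\begin{remark}\label{rem:range}
The theorem covers all pairs $(n,k)$ with $3\leq k\leq n-2$ except
$$(6,3),\ (7,3),\ (6,4),\ (7,4),\ (8,4),\ (9,5).$$
In particular it covers all of them when $n\geq10$. So in this range there is no
analogue, with any constant, of the inequality $\mob\leq n!\,\hvol$ for curves.
\end{remark}

The proof requires three lemmas. By a \emph{symmetric pair} $(W,A)$ we mean a
variety $W$ with a birational morphism to $Y$, such that $\iota$ lifts to an
involution of $W$, together with a big and nef class $A$ fixed by this involution.
On $F_3$ we put
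$$H=x+y,\qquad Q=[S_{1,1}]=x^2y-x^3=xy^2-y^3.$$
(The last two equalities are checked by intersecting with $x^2$, $xy$ and $y^2$.)
Note that $H^5=20$. For a symmetric pair we write
$$[j,i]=A^{j+i}H^{5-j}h^{e-i}\qquad(0\leq j\leq5,\ 0\leq i\leq e).$$
By Lemma \ref{lem:ineq} these numbers are positive, and they are log concave in
each index. We have $[0,0]=20$ and $[5,e]=A^n$.

The first lemma is where the symmetry of $A$ is used.

\begin{lemma}\label{lem:key}
For every symmetric pair and every $0\leq i\leq e$ we have
$$[5,i]^2\,[0,i]^3\leq\big(30\,A^{2+i}Qh^{e-i}\big)^5.$$
\end{lemma}

\begin{proof}
Let $\Theta=A^ih^{e-i}$, and for this proof define
\begin{gather*}
d=Ax^3y\,\Theta,\qquad p=A^2x^3\Theta,\qquad q=A^2Q\,\Theta,\\
\tau=A^3x^2\Theta,\qquad\sigma=A^3xy\,\Theta,\qquad\rho=A^4x\,\Theta.
\end{gather*}
We have $q\geq0$ by Lemma \ref{lem:kleiman}, and the other five numbers are
positive by Lemma \ref{lem:ineq}(d). None of them changes when $x$ and $y$ are
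exchanged. Hence $A^2x^2y\,\Theta=A^2xy^2\Theta=p+q$, and \eqref{eq:ring} gives
$Ax^2y^2\Theta=2d$.

Consider the Gram matrix of the classes $A,\,x,\,y-x$ for the bilinear form defined
by $Ax^2\Theta$, and that of $A,\,y,\,y-x$ for the form defined by $A^2x\,\Theta$.
They are
$$\begin{pmatrix}\tau&p&q\\ p&0&d\\ q&d&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\rho&\sigma&\sigma-\tau\\ \sigma&p+q&0\\ \sigma-\tau&0&-q
\end{pmatrix}.$$
By Lemma \ref{lem:ineq}(a) each has exactly one positive eigenvalue, so both
determinants are nonnegative. The first gives
$$d\tau\leq2pq.$$
The second gives $(p+q)(\sigma-\tau)^2\leq q\sigma^2$. Expanding, we get
$p\sigma\leq2(p+q)\tau$, and therefore
$$d\sigma\leq4q(p+q).$$
Now $[1,i]=20d$, $[2,i]=8p+6q$ and $[3,i]=2\tau+2\sigma$. Thus
\begin{equation}\label{eq:key}
[1,i]\,[3,i]\leq40q(6p+4q)\leq30q\,[2,i].
\end{equation}

The ratios $r_j=[j,i]/[j-1,i]$ satisfy $r_1\geq\dots\geq r_5$, so
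$(r_1\cdots r_5)^2\leq r_1^4r_3^6\leq(r_1r_3)^5$. Inequality \eqref{eq:key} says
that $[0,i]\,r_1r_3\leq30q$. We conclude that
\[
[5,i]^2[0,i]^3=[0,i]^5(r_1\cdots r_5)^2\leq(30q)^5.\qedhere
\]
\end{proof}

We will test $k$-cycles against the following classes of dimension $c$ on $Y$:
\begin{align*}
\gamma_1&=Qh^{k-3}=[S_{1,1}\times\PP^{c-2}],\\
\gamma_2&=H^5h^{k-5}=20\,[\text{point}\times\PP^c]&&\text{if }k\geq5,\\
\gamma_3&=h^k=[F_3\times\PP^{c-5}]&&\text{if }c\geq5.
\end{align*}
From now on $C$ denotes a positive constant depending only on $n$, which may vary
from line to line. The constants implied by $O(1)$ also depend only on $n$.

\begin{lemma}\label{lem:interpolate}
Let $(W,A)$ be a symmetric pair and put $g_\nu=A^c\gamma_\nu$. In cases
\textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{thm:all} we have,
respectively,
$$A^n\leq Cg_1^{5/2},\qquad A^n\leq Cg_1^{5/2}g_2^{\,n/c-5/2},\qquad
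A^n\leq Cg_1^{5k/(3c)}g_3^{1-2k/(3c)}.$$
\end{lemma}

\begin{proof}
Case (a) is Lemma \ref{lem:key} with $e=i=0$.
For the other cases put $U_i=\log[0,i]$ and $V_i=\log[5,i]$. These are concave
sequences, with $U_0=\log20$ and $V_e=\log A^n$. Let $s=c-2$. Then $0\leq s\leq e$
because $k\geq3$, and Lemma \ref{lem:key} gives
\begin{equation}\label{eq:log}
2V_s+3U_s\leq5\log g_1+O(1).
\end{equation}

(b) Here $s<c\leq e$ and $U_c=\log g_2$. Lemma \ref{lem:ineq}(c) with
$\beta=H^5$, $\gamma=h^{e-s}$ and $\Theta=A^s$ gives
$V_e+U_s\leq U_e+V_s+O(1)$. Combined with \eqref{eq:log}, this yields
$$V_e\leq\tfrac52\log g_1+U_e-\tfrac52U_s+O(1).$$
By concavity and $U_0\geq0$, we have $U_e\leq\frac ecU_c$ and
$U_s\geq\frac scU_c$. The claim follows, since $e-\frac52s=n-\frac52c$.

(c) Here $V_{c-5}=\log g_3$. Lemma \ref{lem:ineq}(c) with $\beta=H^5$,
$\gamma=h^s$ and $\Theta=h^{e-s}$ gives $V_s\leq U_s+V_0+O(1)$. Combined with
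\eqref{eq:log}, this yields
\begin{equation}\label{eq:log2}
5V_s-3V_0\leq5\log g_1+O(1).
\end{equation}
Let $\lambda=(V_s-V_{c-5})/3$ be the slope of $V$ between $c-5$ and $s$.
By concavity,
$$V_0\leq\log g_3-(c-5)\lambda,\qquad V_e\leq\log g_3+k\lambda.$$
The first of these and \eqref{eq:log2} give
$3c\lambda\leq5\log g_1-2\log g_3+O(1)$. Substituting this into the second proves
the claim.
\end{proof}

Now let $\phi:W_0\to X_n$ be birational, and let $W$ be the component of
$W_0\times_{X_n}\widetilde Y$ which dominates $X_n$, with its reduced structure.
It maps birationally to $\widetilde Y$ and with degree two to $W_0$, and $\iota$
acts on it over $W_0$. So every big and nef class on $W_0$ pulls back to a
symmetric pair on $W$.

\begin{lemma}\label{lem:descent}
Let $A_1,\dots,A_c$ be big and nef classes on $W_0$ such that
$\phi_*(A_1\cdots A_c)\preceq\alpha_t$. Then for each of the classes $\gamma_\nu$
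we have, on $W$,
$$\prod_{i=1}^c(A_i^c\gamma_\nu)^{1/c}\leq2\,L_t^c\gamma_\nu.$$
\end{lemma}

\begin{proof}
The class $\gamma_\nu$ on $\widetilde Y$ is fixed by $\iota$. Hence
$\gamma_\nu=\pi^*\bar\gamma$, where $\bar\gamma=\frac12\pi_*\gamma_\nu$
\cite[Example 1.7.6]{Ful}. If $Z$ is an effective $k$-cycle on $X_n$, then
$2\bar\gamma\cdot Z=\gamma_\nu\cdot\pi^*Z$. By the projection formula this is the
intersection number of two effective cycles on the homogeneous variety $Y$, so it
is nonnegative. Therefore
$$A_1\cdots A_c\,\gamma_\nu=2\,\phi_*(A_1\cdots A_c)\cdot\bar\gamma
\leq2\,\alpha_t\cdot\bar\gamma=2\,L_t^c\gamma_\nu.$$
By Lemma \ref{lem:kleiman}, the class $\gamma_\nu$ on $W$ is a positive multiple of
the class of a subvariety of dimension $c$. Lemma \ref{lem:ineq}(b) on this
subvariety shows that the left side is at least
$\prod_i(A_i^c\gamma_\nu)^{1/c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
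On $F_3$ we have $(t^2x+y)^5=10(t^6+t^4)$ and $(t^2x+y)^2Q=2t^2$. So
Proposition \ref{prop:mob} gives
$$\mob(\alpha_t)\geq L_t^n=10\binom n5(t^6+t^4)\,t^{n-5}\geq t^{n+1}.$$
Moreover, whenever the classes are defined,
$$L_t^c\gamma_1=c(c-1)t^c,\qquad L_t^c\gamma_2=20\,t^c,\qquad
L_t^c\gamma_3\leq20\binom c5t^{c+1}.$$

Let $A_1,\dots,A_c$ be as in Lemma \ref{lem:descent}. Apply
Lemma \ref{lem:interpolate} to each pair $(W,A_i)$ and take the geometric mean of
the resulting inequalities. In each of the three cases the exponents of the
$g_\nu$ are nonnegative and add up to $n/c$. So Lemma \ref{lem:descent} bounds
$\prod_i(A_i^n)^{1/c}$ by $Ct^n$ in cases (a) and (b), and by
$Ct^{n+1-2k/(3c)}$ in case (c). Top self-intersections on $W_0$ are half of those
on $W$, and the theorem follows.
\end{proof}

\section{Examples and problems}\label{sec:examples}

\begin{example}
Let $\alpha=(x+y)(x+2y)$ on $F_7$. This is the class of a smooth complete
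intersection of two very ample divisors. Theorem \ref{thm:flag} gives
$$\hvol(\alpha)=13728\,(1+\sqrt2)<13728\sqrt6\leq\mob(\alpha).$$
\end{example}

\begin{example}
On the sevenfold $F_4$ take $\alpha=x^2+Nxy+y^2$ with $N\geq2$.
By Remark \ref{rem:covers},
$$\hvol(\alpha)\leq280,\qquad\mob(\alpha)\geq35\sqrt{N+2}.$$
Thus the volume stays bounded along this half-line while the mobility does not.
\end{example}

\begin{example}
Our example of smallest dimension is $X_5$, a $\PP^2$-bundle over the quadric
threefold. Here Lemma \ref{lem:key} reads $A^5\leq20^{-3/2}(30g_1)^{5/2}$, and
Lemma \ref{lem:descent} bounds the geometric mean of the two values of $g_1$ by
$4t^2$. For the codimension two classes $\alpha_t$ we obtain
$$\hvol(\alpha_t)\leq\mvol(\alpha_t)\leq882\,t^5,\qquad
\mob(\alpha_t)\geq10\,t^6.$$
So \eqref{eq:question} fails for all $t\geq89$.
\end{example}

Our results do not decide \eqref{eq:question} for curves, for surfaces, or for the
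six pairs in Remark \ref{rem:range}. They say nothing about the mobility of a
power $A^c$ of a single ample class. Also, we have ruled out the two enlargements
of \eqref{eq:hvol} only one at a time.

\begin{problem}
Decide whether $\mob(\alpha)$ is the supremum of $\prod_i(A_i^n)^{1/c}$ over all
generically finite surjective morphisms $\phi:W\to X$ and all big and nef classes
$A_1,\dots,A_c$ on $W$ with $\phi_*(A_1\cdots A_c)\preceq\alpha$.
\end{problem}

\section{Appendix: Intersections of nef classes}

The following two lemmas are known. We state them in the form used above.

\begin{lemma}\label{lem:ineq}
Let $W$ be a variety of dimension $n$ and let $A,B,A_1,\dots,A_n$ be nef classes
on $W$. Let $\Theta$ denote a possibly empty product of nef classes, of the length
required to make each product below an intersection number.
\begin{itemize}
\item[(a)] The bilinear form $(E,E')\mapsto E\cdot E'\cdot\Theta$ on divisor
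classes has at most one positive eigenvalue.
\item[(b)] The sequence $A^jB^{s-j}\Theta$, $0\leq j\leq s$, is log concave, and
$A_1\cdots A_n\geq\prod_i(A_i^n)^{1/n}$.
\item[(c)] If $\beta$ and $\gamma$ are products of $i$ and $j$ nef classes
respectively, then
$$(A^{i+j}\Theta)(\beta\gamma\Theta)\leq\binom{i+j}{i}
(A^j\beta\Theta)(A^i\gamma\Theta).$$
\item[(d)] If $A$ is big and $A_1\cdots A_n>0$, then this number remains positive
when any of the $A_i$ are replaced by $A$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), (b) and (c) we may assume, by continuity and homogeneity, that all the nef
classes are very ample. Restricting to a general complete intersection then removes
$\Theta$. Now (a) is the Hodge index theorem on a resolution of a surface, and (b)
consists of the Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz}.
Part (c) is trivial if $ij=0$. Otherwise it is the reverse Khovanskii--Teissier
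inequality of \cite{LX17}, in the form for products of different nef classes proved
in \cite[Section 3]{JL}. For (d), note that $A-\eta A_i$ is pseudoeffective for
small $\eta>0$, and replace the factors one at a time.
\end{proof}

Cycle classes on a smooth variety are pulled back in the sense of
\cite[Chapter 8]{Ful}.

\begin{lemma}\label{lem:kleiman}
Let $Y$ be a variety which is homogeneous under a connected algebraic group, let
$\psi:W\to Y$ be a birational morphism and let $S\subseteq Y$ be a subvariety.
Then $\psi^*[S]$ is the class of a subvariety of $W$.
\end{lemma}

\begin{proof}
Let $U\subseteq Y$ be a dense open set over which $\psi$ is an isomorphism, and let
$S'$ be a general translate of $S$. By Kleiman's theorem \cite{Kl}, $\psi^{-1}(S')$
has pure dimension $\dim S$, and its intersection with $\psi^{-1}(Y\setminus U)$
has smaller dimension. So $\psi^{-1}(S')$ is irreducible and generically reduced,
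and it represents $\psi^*[S]$.
\end{proof}

\end{document}
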